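\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}
\title{Fatou-Bieberbach domains in $\C^n\setminus\R^k$ by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Forstneri\v c and Wold. If a compact set $K\subset\C^n$ $(n>1)$ and a totally real affine subspace $L$ of dimension $<n$ are disjoint and have polynomially convex union, then some Fatou-Bieberbach domain contains $K$ and misses $L$. The proof is an induction on the number of unbounded directions of $L$. It uses only the basic Anders\'en-Lempert theorem and classical facts on polynomial approximation and hulls.
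\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Intro}

A {\em Fatou-Bieberbach domain} is a domain $\Omega\subsetneq\C^n$ which admits a biholomorphic map onto $\C^n$. The {\em push-out method}, which goes back to Dixon and Esterle \cite{DE}, produces such a domain containing a compact set $K$ and missing a closed set $L$, provided that $L$ can be moved out of larger and larger balls by automorphisms which hardly move $K$ (see \cite[Chap.\ 4]{F2017}). When $L$ is compact and convex and $K\cup L$ is polynomially convex, these automorphisms come directly from the Anders\'en-Lempert theorem; see Forstneri\v c and Ritter \cite{FRitter}. For unbounded $L$ there is a difficulty: an automorphism which removes a compact part of $L$ from a ball may bring the rest of $L$ into it.

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Forstneri\v c and Wold, Theorem 1.1 in \cite{FW2015}]
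\label{th:FB}
Let $L\subset\C^n$ $(n>1)$ be a totally real affine subspace with $\dim_\R L<n$. Every compact set $K\subset \C^n\setminus L$ for which $K\cup L$ is polynomially convex lies in a Fatou-Bieberbach domain $\Omega\subset\C^n\setminus L$.
\end{theorem}

The proof is given in \S\ref{sec:FB}. As in \cite{FW2015}, the hypothesis means that the union of $K$ with any compact subset of $L$ is polynomially convex. The bound on the dimension cannot be dropped, since a circle in $\C^2$ may link $\R^2$ (see \cite[\S 1]{FW2015}).

The original proof, which is the only earlier one known to us, has four stages before the push-out. Morse theory gives a smooth isotopy moving $L$ out of a ball. Gromov's h-principle makes this isotopy totally real. A parametric version of a perturbation theorem of L\o w and Wold \cite{LW} makes it polynomially convex. Finally, the Carleman approximation theorem of Kutzschebauch and Wold \cite{KW} replaces it by an automorphism.

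We use none of these four tools. Instead, we prove the theorem for all products of closed intervals $L=I_1\times\cdots\times I_{n-1}\times\{0\}$, by induction on the number of infinite endpoints. If there are none, then $L$ is compact and convex. Otherwise we cut $L$ by a complex hyperplane lying beyond $K$. The induction hypothesis takes care of the part of $L$ on the side of $K$. Applied once more, now within the hyperplane, it gives a holomorphic flow which takes care of the other part, one slice at a time. A shear then restores polynomial convexity. All approximations take place on compact sets.

The closest earlier argument is due to Buzzard and Forstneri\v c \cite[Lemma 2.2]{BF}, who move the two ends of a real line off a polynomially convex set by a shear obtained from Mergelyan's theorem. Our treatment of the slices is theirs when $n=2$; the induction is what extends it to subspaces of higher dimension. The hull argument in Lemma \ref{lem:criterion}(b) is that of Wold \cite[Lemma 2]{W}, and the idea of gaining polynomial convexity by perturbing a totally real set into a suitable hypersurface comes from \cite{FRosay,LW}. The compact case and the push-out are standard, and we include their proofs.

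Theorem \ref{th:FB} has the following consequence, which is the second main result of \cite{FW2015}.

\begin{theorem}[Theorem 1.3 in \cite{FW2015}]
\label{th:maps}
Let $L\subset \C^n$ be as in Theorem \ref{th:FB}, and let $E$ be a compact $\cO(X)$-convex set in a Stein manifold $X$ of dimension $<n$. Every holomorphic map $f$ from a neighborhood of $E$ to $\C^n$ with $f(E)\cap L=\emptyset$ is a uniform limit on $E$ of holomorphic maps $X\to\C^n\setminus L$.
\end{theorem}

We deduce it in \S\ref{sec:maps}. This deduction follows \cite[\S 3]{FW2015} with small changes, and it rests on the same theorem of Drinovec Drnov\v sek and Forstneri\v c \cite{DF}.

It is now known that $\C^n\setminus\R^k$ is an Oka manifold whenever $n>1$ and $k\le n$, by the work of Kusakabe \cite{Ku}, Forstneri\v c and Wold \cite{FW2024}, Du \cite{Du}, and Du, Guo, Wang and Xie \cite{DGWX}. The attracting basins behind these results are centered at a prescribed point, which may depend on parameters, whereas Theorem \ref{th:FB} concerns a compact set of arbitrary shape. We make no use of these results.

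\section{A construction of Fatou-Bieberbach domains by slicing}
\label{sec:FB}

We first fix the terminology. A holomorphic polynomial $P$ {\em separates} a compact set $K\subset\C^n$ from a closed set $L\subset \C^n$ if
\[
	\re P<0 \ \text{ on } K \qquad\text{and}\qquad \re P>0\ \text{ on } L.
\]
If there is such a polynomial, we say that $K$ is {\em separated} from $L$. For example, a polynomially convex compact set is separated from every point outside it. We shall use two standard facts.
\begin{itemize}
\item[(S1)] If $K$ is separated from $L$, then so is its polynomial hull $\widehat K$, and so is every compact subset of a small neighborhood of $K$. (The same polynomial works.)
\item[(S2)] Two disjoint compact sets with polynomially convex union are separated, by the Oka-Weil theorem. Conversely, the union of two separated polynomially convex compact sets is polynomially convex, by Kallin's lemma \cite[\S 1.6]{Stout}.
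\end{itemize}
We also need Rossi's local maximum principle \cite{Rossi}: if $Y\subset\C^n$ is compact, then every relatively open subset of $\widehat Y\setminus Y$ lies in the polynomial hull of its boundary relative to $\widehat Y$. The only result on automorphisms that we use is the following form of the Anders\'en-Lempert theorem \cite{AL}.

\begin{theorem}[Forstneri\v c and Rosay, Theorem 2.1 in \cite{FRosay}]
\label{th:AL}
Let $U\subset\C^n$ $(n>1)$ be an open neighborhood of a compact set $Y$, and let $\phi_t\colon U\to\C^n$ $(t\in[0,1])$ be a smooth family of injective holomorphic maps with $\phi_0=\Id$. If $\phi_t(Y)$ is polynomially convex for every $t$, then $\phi_1$ is a uniform limit on $Y$ of holomorphic automorphisms of $\C^n$.
\end{theorem}

A {\em box} in $\C^n$ is a set
\[
	L=I_1\times\cdots\times I_{n-1}\times\{0\}\ \subset\ H:=\{z_n=0\},
\]
where each $I_j\subset\R$ is a nonempty closed interval, possibly unbounded or a single point. We write $L=I_1\times L'$, where $L'$ is a box in $\C^{n-1}$; thus $L'=\{0\}$ if $n=2$. For $R>0$ we denote by $L(R)$ the compact convex set $L\cap[-R,R]^n$.

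The first lemma reduces separation from a box to a condition on compact subsets of $H$.

\begin{lemma}\label{lem:criterion}
Let $L\subset\C^n$ be a box, and let $K\subset \C^n$ be a compact set on which $|z_j|<R$ for $j=1,\ldots,n-1$. Then $K$ is separated from $L$ in each of the following cases:
\begin{itemize}
\item[\rm (a)] $K$ is separated from $L(R)$;
\item[\rm (b)] $K$ is polynomially convex and $K\cap H$ is separated from $L(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ separate $K$ from $L(R)$. By compactness, $\re P>0$ on $L(R')$ for some $R'>R$. The polynomials $q_m(z)=\sum_{j<n}(z_j/R)^{2m}$ are nonnegative on $L$ and tend to $0$ uniformly on $K$ as $m\to\infty$. Since $P$ has polynomial growth, we have $q_m>|P|$ on $L\setminus L(R')$ for large $m$. Hence $P+q_m$ separates $K$ from $L$ for large $m$.

(b) Set $Y=K\cup L(R)$; this is a disjoint union. Given $p\notin K\cup H$, pick a polynomial $f$ with $f(p)=1$ and $|f|<1$ on $K$. The polynomials $z_nf^m$ tend to $0$ uniformly on $Y$ and have a fixed nonzero value at $p$, so $p\notin \widehat Y$. Thus $V=\widehat Y\setminus Y$ is contained in $H$, and its boundary relative to $\widehat Y$ lies in $Y\cap H=(K\cap H)\cup L(R)$. The last set is polynomially convex by (S2), so it contains $V$ by Rossi's principle. Therefore $V=\emptyset$. By (S2), $K$ is separated from $L(R)$, and (a) applies.
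\end{proof}

From now on $n>1$. We write $z=(z_1,w)\in\C\times\C^{n-1}$ and put
\[
	S=\{\zeta\in\C\colon \re\zeta\le 0\}\cup\R,\qquad S(R)=S\cap\{|\zeta|\le R\}.
\]
Thus $S(R)$ is a closed half-disc with a segment attached. By Mergelyan's theorem, every continuous function on $S(R)$ which is constant on the half-disc is a uniform limit of polynomials. For $Y\subset \C^n$ and $x\in\R$ we set
\begin{gather*}
	Y^-=Y\cap\{\re z_1\le 0\},\qquad Y|_S=Y\cap\{z_1\in S\},\\
	Y_x=\{w\in\C^{n-1}\colon (x,w)\in Y\}.
\end{gather*}
Over $S$, separation can be checked slice by slice.

\begin{lemma}\label{lem:slices}
Let $L=I_1\times L'$ be a box, and let $Y\subset S\times\C^{n-1}$ be compact. If $Y^-$ is separated from $L^-$, and $Y_x$ is separated from $L'$ for every $x>0$, then $Y$ is separated from $L$.
\end{lemma}

\begin{proof}
Choose $R$ such that $|z|<R$ on $Y$. For any polynomial $P$, the set of points $\zeta\in S(R)$ such that $P$ separates $Y\cap\{z_1=\zeta\}$ from $L(R)\cap\{z_1=\zeta\}$ is relatively open, because $Y$ and $L(R)$ are compact. By the hypotheses we can therefore cover $S(R)$ by relatively open sets $U_0,\ldots,U_m$, with $U_1,\ldots,U_m\subset(0,R]$, and find polynomials $P_i$ which have this property for all $\zeta\in U_i$. Let $\{\chi_i\}$ be a continuous partition of unity subordinate to this cover. The function
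\[
	\sum_{i=0}^m \chi_i(z_1)P_i(z)
\]
has negative real part on $Y$ and positive real part on $L(R)$. Each $\chi_i$ is constant on the half-disc, so we may replace the $\chi_i$ by polynomials and keep these inequalities. Now apply Lemma \ref{lem:criterion}(a).
\end{proof}

The part of a set which does not lie near $S\times\C^{n-1}$ can be moved off $H$ by a shear, after which it no longer matters.

\begin{lemma}\label{lem:shear}
Let $L$ be a box, and let $C\subset\C^n$ be a polynomially convex compact set such that $C|_S$ is separated from $L$. Given $R,\epsilon>0$, there is a polynomial $g$ with $|g|<\epsilon$ on $S(R)$ such that the shear
\[
	\sigma(z)=\bigl(z_1,\ldots,z_{n-1},z_n-g(z_1)\bigr)
\]
maps $C$ onto a set separated from $L$.
\end{lemma}

\begin{proof}
Increasing $R$, we may assume that $|z|<R$ on $C$. Let $P$ separate $C|_S$ from $L$. For $0<\delta<\epsilon$ put
\[
	T=\{\zeta\in\C\colon |\zeta|\le R,\ \re\zeta\ge\delta,\ |\im\zeta|\ge\delta\}.
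\]
By compactness we can choose $\delta$ so small that
\begin{itemize}
\item[(i)] $\re P(z)<0$ whenever $z\in C$ and $z_1\notin T$, and
\item[(ii)] $\re P>0$ on the $\delta$-neighborhood of $L(R)$.
\end{itemize}
The sets $S(R)$ and $T$ are disjoint and their union has connected complement. Runge's theorem gives a polynomial $g$ with $|g|<\delta$ on $S(R)$ and $|g|>R$ on $T$.

If $z\in C$ and $\sigma(z)\in H$, then $|g(z_1)|=|z_n|<R$, so $z_1\notin T$. By (i), $P\circ\sigma^{-1}$ has negative real part on $\sigma(C)\cap H$. By (ii), it has positive real part on $L(R)$. The set $\sigma(C)$ is polynomially convex and $\sigma$ does not change $z_1,\ldots,z_{n-1}$, so Lemma \ref{lem:criterion}(b) completes the proof.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:main}
Assume that a compact set $K\subset\C^n$ $(n>1)$ is separated from a box $L$. For every compact set $M\subset\C^n$ and every $\epsilon>0$ there exists $\Phi\in\Aut\C^n$ such that
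\begin{itemize}
\item[\rm (a)] $|\Phi(z)-z|<\epsilon$ for all $z\in K$, and
\item[\rm (b)] $\Phi^{-1}(M)$ is separated from $L$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $M$ is a closed ball. We argue by induction on the total number $e(L)$ of infinite endpoints of the intervals $I_j$, for all $n>1$ at once.

Suppose that $e(L)=0$, so $L$ is compact and convex. By (S1) we may assume that $K=\widehat K$; then $\C^n\setminus K$ is connected by the maximum principle. Join a point $q\in L$ to a point outside $M$ by a smooth path in $\C^n\setminus K$. By compactness there is $r>0$ such that $K$ is separated from every closed ball of radius $r$ centered on the path, and the last of these balls, $B$, misses $M$. Let $\phi_t$ be the identity near $K$. Near $L$, let $\phi_t$ first shrink $L$ towards $q$ by homotheties until its diameter is less than $r$, and then translate it along the path. Every set $K\cup\phi_t(L)$ is polynomially convex by (S2). Theorem \ref{th:AL} gives $\Phi\in\Aut\C^n$ satisfying (a) and $\Phi(L)\subset B$. If $\lambda$ is an affine function separating $M$ from $B$, then a Taylor polynomial of $\lambda\circ\Phi$ separates $\Phi^{-1}(M)$ from $L$.

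Suppose now that $e(L)>0$. After permuting $z_1,\ldots,z_{n-1}$ and replacing $z_1$ by $\pm z_1+c$ with $c\in\R$, we may assume that
\[
	[0,\infty)\subset I_1 \qquad\text{and}\qquad K\subset\{\re z_1<0\}.
\]
Both $L^-\subset\C^n$ and $L'\subset\C^{n-1}$ are boxes with fewer infinite endpoints than $L$. The induction hypothesis for $L^-$ gives $\Phi_0\in\Aut\C^n$ such that $|\Phi_0-\Id|<\epsilon$ on $K$ and the polynomially convex set
\[
	C=\Phi_0^{-1}(M)
\]
is separated from $L^-$. Since $\{0\}\times L'\subset L^-$, the slice $C_0$ is separated from $L'$. By (S1), so is some polynomially convex compact neighborhood $N\subset \C^{n-1}$ of $C_0$. Choose $\delta>0$ such that $C_x\subset N$ for $0\le x\le\delta$, and a closed ball $W\subset\C^{n-1}$ which contains all slices $C_x$.

We claim that there are a holomorphic flow $\theta_s\in\Aut\C^{n-1}$ $(s\in\C)$, a continuous path $\gamma\colon[0,\infty)\to\C$ with $\gamma(0)=0$, and a number $t_0>0$ such that each of the sets
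\begin{equation}\label{eq:flow}
	\theta_{\gamma(t)}(N)\quad (t\ge0),\qquad\quad \theta_{\gamma(t)}(W)\quad (t\ge t_0)
\end{equation}
is separated from $L'$.

If $n=2$, then $L'=\{0\}$ lies in the connected set $\C\setminus N$. Let $\gamma$ run from $0$ to $\infty$ in $\C\setminus N$, and put $\theta_s(w)=w-s$. For large $t_0$ the sets \eqref{eq:flow} are polynomially convex and omit $0$, as required.

If $n>2$, let $B\subset\C^{n-1}$ be a closed ball centered at $0$ which contains the $1$-neighborhood of $N$. The induction hypothesis for $L'$, applied with $N,B,1$ in place of $K,M,\epsilon$, gives $\psi\in\Aut\C^{n-1}$ such that $\psi(N)\subset B$ and $\psi^{-1}(B)$ is separated from $L'$. Put
\[
	\theta_s(w)=\psi^{-1}\bigl(e^{-s}\psi(w)\bigr),\qquad \gamma(t)=t.
\]
For large $t_0$ all sets \eqref{eq:flow} lie in $\psi^{-1}(B)$. This proves the claim.

For a function $h$ of one complex variable, write
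\[
	\Theta_h(z_1,w)=\bigl(z_1,\theta_{h(z_1)}(w)\bigr).
\]
Define a continuous function $\eta$ on $S$ by $\eta(\zeta)=0$ for $\re\zeta\le0$ and $\eta(x)=\gamma(t_0x/\delta)$ for $x\ge 0$, and consider the compact set $Y=\Theta_\eta(C|_S)$. The set $Y^-=C^-$ is separated from $L^-$. For $x>0$, the slice $Y_x$ lies in one of the sets \eqref{eq:flow}: of the first kind if $x\le\delta$, and of the second kind if $x\ge\delta$. By Lemma \ref{lem:slices}, $Y$ is separated from $L$.

Choose $R$ such that $|z|<R$ on $K\cup C$, and let $h$ be a polynomial which approximates $\eta$ uniformly on $S(R)$. Then $\Theta_h$ is an automorphism of $\C^n$ with inverse $\Theta_{-h}$. If the approximation is close enough, then $\Theta_h(C)|_S=\Theta_h(C|_S)$ is separated from $L$ by (S1). Lemma \ref{lem:shear} now gives a shear $\sigma$, as close to the identity over $S(R)$ as we wish, such that $\sigma(\Theta_h(C))$ is separated from $L$. Set
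\[
	\Phi=\Phi_0\circ\Theta_{-h}\circ\sigma^{-1}.
\]
Then $\Phi^{-1}(M)=\sigma(\Theta_h(C))$, which gives (b). The set $K$ lies over the half-disc in $S(R)$, where $\eta=0$. Hence $\Theta_{-h}\circ\sigma^{-1}$ is arbitrarily close to the identity on $K$ when both approximations are close enough, and (a) follows.
\end{proof}

It remains to apply the push-out method.

\begin{proposition}\label{prop:FB}
If a compact set $K\subset\C^n$ $(n>1)$ is separated from a box $L$, then $K$ lies in a Fatou-Bieberbach domain $\Omega\subset\C^n\setminus L$.
\end{proposition}

\begin{proof}
Let $B_j=\{|z|\le r+j\}$ for $j\ge 0$, where $r$ is so large that $K\subset B_0$. Put $K_0=K$ and $\Psi_0=\Id$. We construct $\Psi_j\in\Aut\C^n$ for $j\ge 1$ such that $K_j:=\Psi_j^{-1}(B_j)$ is separated from $L$ and
\begin{equation}\label{eq:push}
	|\Psi_j-\Psi_{j-1}|<2^{-j}\quad\text{on } K_{j-1}.
\end{equation}
Given $\Psi_{j-1}$, it suffices to apply Lemma \ref{lem:main} to $K_{j-1}$ and $M=\Psi_{j-1}^{-1}(B_j)$ with a small $\epsilon$, and to set $\Psi_j=\Psi_{j-1}\circ\Phi$.

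By \eqref{eq:push} we have $K_{j-1}\subset\mathring K_j$. Hence $\Omega=\bigcup_j K_j$ is an open set with $K\subset\Omega\subset\C^n\setminus L$, and $\Psi_j$ converges locally uniformly on $\Omega$ to a holomorphic map $\Psi\colon\Omega\to\C^n$. For $j\ge1$ we have
\[
	\Psi\circ\Psi_j^{-1}=\Id+u_j\quad\text{on } B_j,\qquad |u_j|\le 2^{-j}\le 1/2.
\]
The Cauchy estimates give $\|du_j\|\le 1/2$ on $B_{j-1}$, so $\Psi$ is injective on $\Psi_j^{-1}(B_{j-1})$. Any two points of $\Omega$ lie in this set for large $j$, so $\Psi$ is injective. For $p\in B_{j-1}$, the map $z\mapsto p-u_j(z)$ sends $B_j$ into itself. By Brouwer's theorem it has a fixed point, so $p\in\Psi(\Omega)$. Thus $\Psi$ maps $\Omega$ biholomorphically onto $\C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FB}]
In suitable complex affine coordinates we have $L=\R^k\times\{0\}^{n-k}$, which is a box since $k<n$. By the hypothesis and (S2), $K$ is separated from $L(R)$ for every $R$. By Lemma \ref{lem:criterion}(a) it is separated from $L$, and Proposition \ref{prop:FB} applies.
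\end{proof}

\section{Separation of holomorphic images from totally real affine subspaces}
\label{sec:maps}

To prove Theorem \ref{th:maps} we perturb $f$ so that the image of $E$ becomes separated from $L$. As in \cite{FW2015}, the perturbation comes from \cite[Theorem 1.1]{DF}, of which we need the following special case.

\begin{theorem}[Drinovec Drnov\v sek and Forstneri\v c \cite{DF}]
\label{th:DF}
Let $Z$ be a complex manifold of dimension $n$, and let $\rho\colon Z\to(0,\infty)$ be a smooth strongly plurisubharmonic function without critical points such that $\{c_1\le\rho\le c_2\}$ is compact whenever $0<c_1<c_2$. Let $D$ be a relatively compact strongly pseudoconvex domain with smooth boundary in a Stein manifold of dimension $<n$. Then every holomorphic map from a neighborhood of $\overline D$ to $Z$ is a limit, uniformly on compact subsets of $D$, of holomorphic maps $\tilde f\colon D\to Z$ such that $\rho(\tilde f(x))\to\infty$ as $x\to bD$.
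\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:maps}]
Take coordinates in which $L=\R^k\times\{0\}^{n-k}$, and choose $R$ such that $|f|<R$ on $E$. Let $\chi\ge0$ be a smooth convex function on $\R$ whose zero set is $[-R,R]$. The function
\[
	\rho(z)=\sum_{j\le k}\bigl((\im z_j)^2+\chi(\re z_j)\bigr)+\sum_{j>k}|z_j|^2
\]
is a convex, strongly plurisubharmonic exhaustion of $\C^n$ with zero set $L(R)$. By convexity it has no critical points in $Z=\C^n\setminus L(R)$.

Since $E$ is $\cO(X)$-convex, it has a smoothly bounded strongly pseudoconvex neighborhood $D\Subset X$ such that $f$ is holomorphic near $\overline D$ and $f(\overline D)\subset Z$. Theorem \ref{th:DF}, applied to each component of $D$, gives a proper holomorphic map $\tilde f\colon D\to\C^n$ which omits $L(R)$ and is as close to $f$ on $E$ as we wish. In particular, we may assume that $|\tilde f|<R$ on $E$.

By Remmert's theorem, $A=\tilde f(D)$ is a closed complex subvariety of $\C^n$. As it misses the compact set $L(R)$, Cartan's Theorem A gives entire functions $g_1,\ldots,g_m$ which vanish on $A$ and have no common zero on $L(R)$. The entire function
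\[
	g(z)=\sum_{i=1}^m g_i(z)\,\overline{g_i(\bar z)}
\]
vanishes on $A$ and is positive on $L(R)\subset\R^n$. Hence, for small $c>0$, a Taylor polynomial of $g-c$ separates $\tilde f(E)$ from $L(R)$. Lemma \ref{lem:criterion}(a) and Proposition \ref{prop:FB} give a domain $\Omega$ with
\[
	\tilde f(E)\subset\Omega\subset\C^n\setminus L
\]
and a biholomorphic map $\Psi\colon\Omega\to\C^n$. By the Oka-Weil theorem, $\Psi\circ\tilde f$ is a uniform limit on $E$ of holomorphic maps $F_j\colon X\to\C^n$. The maps $\Psi^{-1}\circ F_j\colon X\to\C^n\setminus L$ then converge to $\tilde f$ uniformly on $E$.
\end{proof}

\end{document}
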